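\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\title{Equivariant Estimation of Fr\'echet Means\\ Without Transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCormack and Hoff gave a formula for the minimum risk equivariant estimator (MRE) of a Fr\'echet mean, assuming that the MRE exists, that the space is a homogeneous manifold, that the model is dominated, and that the isometry group is transitive on the model. We remove the first three hypotheses and correct the formula for small samples. On any complete manifold we then find the limit of $n$ times the risk of the MRE, with no smoothness assumption on the distribution. Our main results concern transitivity. A single estimator, which uses no model, attains the risk of the MRE up to $o(1/n)$ at every distribution whose symmetries fix no tangent direction at its mean. For the family of all distributions with a given symmetry, and for regular parametric families, we give necessary and sufficient conditions for such an estimator to exist. We also answer in the negative the question of whether the adaptive MRE always asymptotically dominates the estimator from which it is derived.
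\end{abstract}

\section{Introduction}

Directions, shapes and phylogenetic trees are examples of observations that can be compared by a distance but cannot be averaged linearly. For a distribution $P$ on a metric space $(\X,d)$, the standard measure of location is the Fr\'echet mean \cite{frechet}
\begin{align*}
m(P)=\argmin_{y\in\X}\int d(x,y)^2P(dx).
\end{align*}
This functional commutes with isometries. It is natural to ask the same of an estimator, and to look for the equivariant estimator with the smallest risk under squared distance loss.

McCormack and Hoff \cite{mh} studied this minimum risk equivariant estimator (MRE). Suppose that $\X$ is a homogeneous Riemannian manifold, that the model consists of the images under $G=\Iso(\X)$ of one distribution $P$ with density $p$, and that an MRE exists. Their main result, Theorem 1 of the arXiv version, identifies the MRE as a minimizer over $a\in\X$ of
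\begin{align}
\int_G d\big(a,g\,m(P)\big)^2\prod_{i=1}^np(g^{-1}x_i)\,\lambda_R(dg),\label{haar}
\end{align}
where $\lambda_R$ is a right Haar measure. This is a version of Pitman's estimator \cite{pitman,zidek,eaton}. The most restrictive hypothesis is transitivity on the model, which says that $P$ is known up to an isometry. For other models they propose an adaptive MRE, which substitutes an estimated orbit into \eqref{haar}. They ask whether it always asymptotically dominates the consistent equivariant estimator that supplied the orbit.

The aim of this article is to find out what remains when these hypotheses are dropped. In particular, we show that the risk of the MRE can often be attained to first order with no knowledge of $P$. All that is needed is that $m(P)$ be an isolated fixed point of the group of isometries preserving $P$. That group need not be known, and $P$ need not have a density.

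The closest earlier results are Euclidean. For translation families, Port and Stone \cite{portstone} proved without regularity conditions that $n$ times the covariance of Pitman's estimator converges to the inverse information. Beran \cite{beran} and Stone \cite{stone} showed that the center of an unknown symmetric distribution on the line can be estimated with the same limit law as if the shape were known; finite sample versions and faster rates are studied in \cite{glp,cv,wg}. The orthogonality condition for adaptation is due to Stein \cite{stein} and was developed by Bickel \cite{bickel}. On the sphere, rank estimators that are efficient at a chosen rotationally symmetric density appear in \cite{ley}, and efficiency bounds for regular models with manifold-valued parameters appear in \cite{sll}. We use the variational definition of information from \cite{huber,ruck}, sample splitting as in \cite{bickel}, and the idea of approaching an efficiency bound by moment conditions \cite{chamberlain}. The principle that symmetry confines a bias to the fixed vectors of a representation is also used in \cite{berthet}, for variational inference.

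The article is organized as follows. Section \ref{secprelim} collects notation and measurability facts. Section \ref{sectrans} proves that the MRE exists on every proper metric space, gives its form, and extends the Port--Stone limit to all closed isometry groups of complete manifolds. Section \ref{secnon} contains the results on removing transitivity and answers the question about the adaptive MRE. The longer proofs are in the Appendix.

\section{Mathematical Preliminaries}\label{secprelim}

Throughout, $(\X,d)$ is a \textit{proper} metric space, meaning that closed balls are compact. We fix a base point $o$ and a closed subgroup $G$ of $\Iso(\X)$, with the compact-open topology. By the Arzel\`a--Ascoli theorem the sets $\{g:d(go,o)\le r\}$ are compact. Thus $G$ is locally compact and second countable, and it acts properly on $\X^n$. Let $\lambda_L$ be a left Haar measure and $\lambda_R$ its image under inversion. Then $\lambda_R=\Delta^{-1}\lambda_L$, where $\lambda_L(Ag)=\Delta(g)\lambda_L(A)$.

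Let $\M$ be the set of distributions on $\X$ with a finite second moment and a unique Fr\'echet mean. Since $m(gP)=g\,m(P)$, the \textit{symmetry group} $G_P=\{g:gP=P\}$ of $P\in\M$ fixes $m(P)$ and is compact. An estimator is a Borel map $\delta:\X^n\to\X$. It is \textit{equivariant} if $\delta(gx)=g\delta(x)$ for all $g$ and $x$. With $X\sim P^n$, write
\begin{align*}
R(P,\delta)=E\,d\big(\delta(X),m(P)\big)^2,\qquad R_n(P)=\inf_{\delta\ \text{equivariant}}R(P,\delta).
\end{align*}
The infimum is finite because $\delta(x)=x_1$ is equivariant. An equivariant estimator attaining it is an MRE for the family $GP=\{gP:g\in G\}$.

For $x\in\X^n$ let $G_x$ be its isotropy group, and let $\Fix(x)$ be the set of points of $\X$ fixed by all of $G_x$. This set is closed and contains every $x_i$. The set $\{(x,a):a\in\Fix(x)\}$ is Borel, since its complement is a projection of the $\sigma$-compact set $\{(x,a,g):gx=x,\ ga\neq a\}$.

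We use the following selection theorem \cite[Corollary 1]{bp}. Let a Borel subset of a product of Polish spaces have $\sigma$-compact sections. If a real Borel function on this set is lower semicontinuous on each section and attains its minimum there, then a minimizer can be chosen as a Borel function of the first coordinate.

\begin{lemma}\label{frame}
There is a Borel map $\gamma:\X^n\to G$ such that $\sigma(x)=\gamma(x)^{-1}x$ is constant on orbits. Given an equivariant estimator $a$, it can be chosen so that $d(\gamma(x)o,a(x))\le d(o,a(x))$.
\end{lemma}
\begin{proof}
Orbits are closed and saturations of open sets are open. By \cite[Theorem 12.16]{kechris} there is therefore a Borel map $\sigma$ that selects one point from each orbit. Choose $\gamma(x)$ from the compact set $\{g:g\sigma(x)=x\}$ by the selection theorem. For the second claim let $c(z)$ be a Borel minimizer of $g\mapsto d(go,z)$, and replace $\gamma(x)$ by $\gamma(x)c(a(\sigma(x)))$.
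\end{proof}

Note that $\gamma(gx)\in g\gamma(x)G_{\sigma(x)}$.

When we say that $\X$ is a \textit{manifold} we mean a complete connected Riemannian manifold of dimension $k\ge1$, not necessarily homogeneous. Then $G$ is a Lie group. We fix a norm on its Lie algebra $\g$ and identify $\xi\in\g$ with the vector field $\xi(x)=\frac{d}{dt}\exp(t\xi)x|_{t=0}$. A \textit{test function} is a smooth compactly supported function on $\X$. For real or vector-valued $f$ we write $Pf=\int f\,dP$ and $\Var_Pf=P|f-Pf|^2$. The vector $\log_yx$ is a Borel choice of a shortest preimage of $x$ under $\exp_y$.

On small balls the squared distance is smooth and has positive definite Hessian in each variable \cite{karcher}. A distribution supported within distance $r$ of a point has all of its Fr\'echet means within distance $2r$ of that point, so for small $r$ its mean is unique. In both statements ``small'' is uniform over centers in a compact set.

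\section{Estimation Under a Transitive Action}\label{sectrans}

\subsection{Existence and Form of the MRE}

Fix $P\in\M$ and put $m=m(P)$. An equivariant estimator must satisfy $\delta(x)\in\Fix(x)$, a constraint that is familiar from the general theory \cite{berk,eaton}. Conversely, every Borel choice of $\delta(s)\in\Fix(s)$ on the set $\{s:\sigma(s)=s\}$ extends to the equivariant estimator $\gamma(x)\delta(\sigma(x))$.

Let $S=\sigma(X)$, let $\kappa_s$ be the conditional law of $\gamma(X)^{-1}m$ given $S=s$, and define $\Pi_x=\gamma(x)\kappa_{\sigma(x)}$. For equivariant $\delta$,
\begin{align}
R(P,\delta)=E\,d\big(\delta(S),\gamma(X)^{-1}m\big)^2=E\int d(\delta(S),y)^2\kappa_S(dy).\label{cond}
\end{align}
Taking $\delta(x)=x_1$ shows that $\kappa_s$ has a finite second moment outside a null set, on which we replace it by the point mass at $s_1$. The function $a\mapsto\int d(a,y)^2\kappa_s(dy)$ is then continuous with compact sublevel sets, so it attains its minimum on $\Fix(s)$. The selection theorem gives a Borel minimizer. By \eqref{cond} its extension is an MRE, and every MRE minimizes the same function almost surely.

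Now suppose that $P$ has a density $p$ with respect to a $\sigma$-finite invariant measure $\nu$. Put $q(x)=\prod_ip(x_i)$ and $Z(x)=\int q(gx)\lambda_L(dg)$, so that $Z(hx)=\Delta(h)^{-1}Z(x)$. For Borel $u,w\ge0$, invariance of $\nu$ gives
\begin{align}
\int u(x)\int w(gx)\lambda_L(dg)\,\nu^n(dx)=\int w(x)\int u(gx)\lambda_R(dg)\,\nu^n(dx).\label{swap}
\end{align}
With $w=q$ and $u$ the indicator of a compact set $C$, the right side is at most $\lambda_R\{g:gC\cap C\ne\emptyset\}$. Hence $Z<\infty$ almost everywhere. With $w=1$ and $u=q1_{\{Z=0\}}$ the right side vanishes, so $Z(X)>0$ almost surely. Finally take $u=q/Z$ and $w=d(\delta,m)^2q$ on the invariant set $\{0<Z<\infty\}$, and zero elsewhere. On this set $\int u(gx)\lambda_R(dg)=1$, so \eqref{swap} becomes
\begin{align*}
R(P,\delta)=E\bigg[\frac1{Z(X)}\int d(\delta(X),gm)^2q(g^{-1}X)\lambda_R(dg)\bigg].
\end{align*}
The bracketed quantity is constant on orbits. Thus \eqref{cond} also holds with $\kappa_s$ replaced by the right Haar posterior of the mean, and the same minimization applies.

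Lastly, let $\X$ be a manifold, let $P$ be absolutely continuous and let $n\geq k+1$. Almost surely $X_2,\dots,X_{k+1}$ avoid the cut locus of $X_1$ and their logarithms form a basis of $T_{X_1}\X$. An isometry that fixes the sample fixes this basis and is therefore the identity. We have proved the following.

\begin{theorem}\label{exist}
Let $\X$ be a proper metric space, $P\in\M$ and $n\ge1$. An MRE for $GP$ exists. An equivariant estimator $\delta$ is an MRE if and only if
\begin{align*}
\delta(x)\in\argmin_{a\in\Fix(x)}\int d(a,y)^2\,\Pi_x(dy)\quad\text{for $P^n$-almost every }x.
\end{align*}
If $P$ has a density $p$ with respect to a $\sigma$-finite invariant measure, the integral may be replaced by \eqref{haar}. If $\X$ is a manifold, $P$ is absolutely continuous and $n\ge k+1$, then $\Fix(X)=\X$ almost surely.
\end{theorem}

The formula in \cite{mh} minimizes over all of $\X$. This is correct when the minimizer is unique, as in the explicit examples given there, because $G_x$ permutes the minimizers. In general the constraint is needed, and the threshold $k+1$ cannot be lowered.

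\begin{proposition}\label{sphere}
Let $\X=\mathbb S^k$, $G=\mathrm O(k+1)$ and $2\le n\le k$. There is a $P\in\M$ with a smooth density for which, with positive probability, no minimizer of \eqref{haar} over $\X$ lies in $\Fix(x)$.
\end{proposition}

\subsection{The Risk of the MRE}

For the rest of the article $\X$ is a manifold. Define the information of $P$ in the direction $\xi\in\g$ by
\begin{align*}
I_P(\xi)=\sup_f\big\{2P(\xi f)-\Var_Pf\big\}\in[0,\infty],
\end{align*}
where $f$ ranges over real test functions. This is the Fisher information of the curve $\exp(t\xi)P$ when that curve is differentiable in quadratic mean, but it is defined for all $P$. Given an orthonormal basis $e_1,\dots,e_k$ of $T_m\X$, put
\begin{align*}
V(P)=\sum_{j=1}^k\sup_{\xi\in\g}\big\{2\langle\xi(m),e_j\rangle-I_P(\xi)\big\}.
\end{align*}

\begin{theorem}\label{risk}
For every $P\in\M$ we have $nR_n(P)\to V(P)<\infty$. Moreover, there is a function $\psi:\X\to T_m\X$ with $P\psi=0$ and $P|\psi|^2=V(P)$ such that every equivariant sequence with $nR(P,\delta_n)\to V(P)$ satisfies
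\begin{align}
n\,E\Big|\log_m\delta_n(X)-\frac1n\sum_{i=1}^n\psi(X_i)\Big|^2\to0.\label{linear}
\end{align}
\end{theorem}

The distribution may be singular, and its information may be finite in some directions and infinite in others. No condition is placed on the cut locus or on the Hessian of the Fr\'echet function. As an example, the von Mises--Fisher distribution on $\mathbb S^k$ with concentration $\kappa$ has $V(P)=k/(\kappa\,E\cos d(X_1,m))$ under $\mathrm O(k+1)$.

\section{Estimation Under a Non-transitive Action}\label{secnon}

Let $\mathcal P\subset\M$ be an invariant family with any number of orbits. Then $R_n(P)$ is the risk of an oracle who is told the orbit of $P$, and an exact MRE for $\mathcal P$ would have to attain it at every $P$. We call a sequence of equivariant estimators an \textit{asymptotic MRE} for $\mathcal P$ if
\begin{align*}
R(P,\delta_n)=R_n(P)+o(1/n)\quad\text{for every }P\in\mathcal P.
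\end{align*}
By Theorem \ref{risk}, such a sequence has the same expansion \eqref{linear} as the oracle's MRE. The ratio of the two risks tends to one wherever $V(P)>0$.

\subsection{Nonparametric Families}

Call $P\in\M$ \textit{pinned} if $G_P$ fixes no nonzero vector of $T_{m(P)}\X$. Equivalently, $m(P)$ is an isolated fixed point of $G_P$. For a compact subgroup $H$ of $G$, let $\M_H$ be the family of all $P\in\M$ that are invariant under some conjugate of $H$ in $G$.

\begin{theorem}\label{universal}
\begin{enumerate}[(a)]
\item There are equivariant estimators $\delta_n^*$, depending only on $\X$ and $G$, such that $R(P,\delta_n^*)\to0$ for every $P\in\M$ and
\begin{align*}
R(P,\delta^*_n)=R_n(P)+o(1/n)\quad\text{for every pinned }P.
\end{align*}
\item The family $\M_H$ has an asymptotic MRE if and only if every fixed point of $H$ in $\X$ is isolated. The same holds for the subfamily of $\M_H$ with smooth compactly supported densities.
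\end{enumerate}
\end{theorem}

Take $G=\Iso(\X)$. On a symmetric space, every $P\in\M$ that is invariant under the geodesic reflection through its mean is pinned. This includes the von Mises--Fisher and hyperbolic distributions. The torus model of \cite[Section 4.3]{mh} is invariant under the simultaneous reflection of all angles about their location parameters. This reflection has only isolated fixed points, so the model is pinned whenever its Fr\'echet mean is unique. In each of these models the estimator $\delta_n^*$ matches, to first order, an MRE that knows the form of the density and all concentration and dependence parameters.

The estimator is built in two steps. A small part of the sample is used to find a pinned distribution $Q$ close to the data. We prove that all symmetries of $Q$ are exact symmetries of a slightly displaced copy of $P$. An estimating function that is equivariant under these symmetries therefore has mean exactly zero under the displaced copy, whatever the shape of $P$. The rest of the sample is used for a one-step correction with an estimating function of nearly minimal variance.

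\subsection{Parametric Families}

Let $\Theta$ be a finite-dimensional smooth manifold with a smooth $G$-action, and let $P_\theta\in\M$ satisfy $P_{g\theta}=gP_\theta$. Write $m(\theta)=m(P_\theta)$, and write $D_\theta f$ for the differential of $\theta\mapsto P_\theta f$. We call the family \textit{smooth} if
\begin{enumerate}[(1)]
\item $\theta\mapsto P_\theta$ is a homeomorphism onto its image in the weak topology;
\item $m(\theta)$ is $C^2$, and so is $P_\theta f$ for every test function $f$;
\item for each nonzero $v\in T_\theta\Theta$ some test function has $D_\theta f(v)\ne0$.
\end{enumerate}
As before, define
\begin{align*}
I_\theta(v)&=\sup_f\{2D_\theta f(v)-\Var_{P_\theta}f\},\\
W(\theta)&=\sum_j\sup_v\{2\langle Dm(\theta)v,e_j\rangle-I_\theta(v)\}.
\end{align*}

A smooth family is \textit{regular} if it is differentiable in quadratic mean with continuous Fisher information. In that case $D_\theta f$ is the covariance of $f$ with the score. Since test functions are dense in $L^2(P_\theta)$, the form $I_\theta$ is the Fisher information, and it is nonsingular by (3). Then $W=\tr(Dm\,I_\theta^{-1}Dm^\intercal)$ is the squared Hilbert--Schmidt norm of $Dm$ in the Fisher metric, while $V(P_\theta)$ is that of its restriction to the tangent space of the orbit $G\theta$. If $N_\theta$ is the Fisher-orthogonal complement of this tangent space, then
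\begin{align}
W(\theta)-V(P_\theta)=\big\|Dm(\theta)|_{N_\theta}\big\|^2_{HS}.\label{gap}
\end{align}
We call a regular family \textit{orthogonal} if $Dm(\theta)$ vanishes on $N_\theta$ for every $\theta$. This is Stein's condition \cite{stein}, with the orbit as the nuisance parameter.

\begin{theorem}\label{param}
\begin{enumerate}[(a)]
\item Every smooth family has equivariant estimators with $\limsup_n nR(P_\theta,\delta_n)\le W(\theta)$ for all $\theta$.
\item A regular family has an asymptotic MRE if and only if it is orthogonal. If it is not orthogonal, then every sequence of estimators, equivariant or not, has $\limsup_n nR(P_\theta,\delta_n)>V(P_\theta)$ for some $\theta$.
\end{enumerate}
\end{theorem}

\subsection{The Adaptive MRE}

Let $\hat\theta_n$ be an equivariant estimator of $\theta$, which we only require to be defined for large $n$ and outside an invariant null set. The adaptive MRE of \cite{mh} is the MRE for the orbit of $\hat\theta_n(x)$, evaluated at $x$. It need not asymptotically dominate $m(\hat\theta_n)$, even for a standard choice of $\hat\theta_n$.

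Take $\X=\mathbb R$ with its full isometry group. Consider the laws of $\mu\pm\tau(Y-1)$, where $Y$ is standard exponential, $\mu\in\mathbb R$ and $\tau>0$. The orbits are indexed by $\tau$. The method of moments estimates $\mu$, $\tau$ and the sign by the sample mean $\bar x$, the sample standard deviation $\hat\tau$ and the sign of the sample skewness. It is consistent and equivariant, and its risk for the mean is $\tau^2/n$.

By \eqref{haar}, the adaptive MRE $\delta_n$ is the weighted average of
\begin{align*}
x_{(1)}+\hat\tau(1-1/n)\quad\text{and}\quad x_{(n)}-\hat\tau(1-1/n),
\end{align*}
with weights proportional to $e^{-n(\bar x-x_{(1)})/\hat\tau}$ and $e^{-n(x_{(n)}-\bar x)/\hat\tau}$. Under the plus sign $X_{(1)}=\mu-\tau+O_P(1/n)$ and $X_{(n)}/\log n\to\tau$ in probability. The second term is then negligible, and $\delta_n-\mu=\hat\tau-\tau+O_P(1/n)$. The exponential distribution has kurtosis $9$, so $\sqrt n(\hat\tau-\tau)$ converges in law to $N(0,2\tau^2)$. Fatou's lemma and equivariance give, at every parameter value,
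\begin{align*}
\liminf_n\frac{R(P_\theta,\delta_n)}{R(P_\theta,\bar x)}\ge2.
\end{align*}

This failure is not caused by the jump in the exponential density. It occurs throughout a large class of regular families, however the orbit is estimated.

\begin{corollary}\label{adaptive}
Let $G$ be transitive on $\X$, and consider a regular family of absolutely continuous distributions that is not orthogonal. For every consistent equivariant $\hat\theta_n$ there is a consistent equivariant $\tilde\theta_n$ with the same orbit, and hence the same adaptive MRE $\delta_n$, such that for some $\theta_0$
\begin{align*}
\lim_n nR\big(P_{\theta_0},m(\tilde\theta_n)\big)<\limsup_n nR(P_{\theta_0},\delta_n).
\end{align*}
\end{corollary}

The location-scale family of $\pm\log Y$ is an example. When it is parameterized by its mean and scale, the two scores have covariance $\pm1$ at unit scale.

\section{Discussion}

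Existence, homogeneity and domination can be removed from the hypotheses of the MRE theorem at every sample size, once the minimization is restricted to $\Fix(x)$. Transitivity can be removed to first order. For full symmetry classes and for regular parametric families, Theorems \ref{universal} and \ref{param} say exactly when this is possible. We do not give a criterion for an arbitrary invariant family.

The asymptotic statements are pointwise in $P$. When $V(P)=0$ they show that both risks are $o(1/n)$ and do not compare the faster rates, for which adaptation is known to be delicate even on the line \cite{cv,wg}. The estimators are designed for the proofs and are not meant as practical algorithms. It would be useful to know which orbit estimates make the adaptive MRE itself an asymptotic MRE in an orthogonal family.

\section{Appendix}

\subsection{Proof of Proposition \ref{sphere}}

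Let $L\subset\mathbb R^{k+1}$ be a subspace with orthonormal basis $e_1,\dots,e_n$. List the vectors $\pm e_i$ as $y_1,\dots,y_{2n}$ and put $z=n^{-1/2}\sum_ie_i$. Fix $\mu\in\mathbb S^k$. Since $k\ge2$ and $z\ne\pm y_j$, there are $g_j\in G$ with $g_j\mu=y_j$ such that the points $g_j^{-1}z$ are distinct and differ from $\pm\mu$. Choose a basis $z_1,\dots,z_n$ of $L$ consisting of unit vectors close to $z$. We take them so close that the clusters $g_j^{-1}\{z_1,\dots,z_n\}$ have diameter smaller than their distances from each other and from $\pm\mu$.

Let $Q_\eta$ have a smooth density $q_\eta$ that is positive exactly on the open $\eta$-balls about the $z_i$. Let $U_\eta$ have a smooth density supported in the $\eta$-ball about $\mu$, and put
\begin{align*}
P_\eta=(1-\eta)U_\eta+\frac\eta{2n}\sum_jg_j^{-1}Q_\eta.
\end{align*}
As $\eta\to0$ the Fr\'echet function of $P_\eta$ tends uniformly to $d(\cdot,\mu)^2$. The convergence is $C^2$ near $\mu$ because the supports stay away from $-\mu$. Hence $P_\eta\in\M$ for small $\eta$, and $m(P_\eta)\to\mu$.

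Suppose that $d(x_i,z_i)<\eta$ for all $i$. For small $\eta$, a congruent copy of $x$ in the support of $P_\eta$ must lie near a single cluster, with one point in each of its balls. Substituting $g=ug_j$ in the contribution of the $j$th cluster shows that \eqref{haar} is proportional to the average of
\begin{align*}
\sum_jd\big(a,ug_jm(P_\eta)\big)^2
\end{align*}
over $u$ with density proportional to $\prod_iq_\eta(u^{-1}x_i)$. Every limit point of such $u$ as $\eta\to0$ permutes the $z_i$ and so preserves $L$. For such a limit the sum becomes
\begin{align*}
\sum_jd(a,uy_j)^2=\frac{n\pi^2}2+2\sum_i\arcsin^2\langle a,ue_i\rangle.
\end{align*}
This equals $n\pi^2/2$ for unit vectors of $L^\perp\neq\{0\}$, and is at least $n\pi^2/2+2$ for unit vectors of $L$. The set $\Fix(x)$ is the unit sphere of the span of $x$, which tends to that of $L$. So for small $\eta$ it contains no minimizer, for any such $x$. The same is then true at $g_1^{-1}x$, and these samples have positive probability. \qed

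\subsection{A One-step Construction}

For smooth $f$ put $\|f\|_j=\max_{i\le j}\sup|\nabla^if|$. Let $B_r$ be the open ball of radius $r$ about $o$. For a finite signed measure $\mu$ define
\begin{align*}
|\mu|_r=\sup\{|\mu f|:f\in C_c^\infty(B_r),\ \|f\|_k\le1\}.
\end{align*}
Isometries preserve $\|\cdot\|_k$, so $|g\mu|_r\le|\mu|_{r+d(go,o)}$. Weak convergence of distributions implies convergence in $|\cdot|_r$, because the functions involved are uniformly bounded and Lipschitz.

\begin{lemma}\label{smooth}
\begin{enumerate}[(a)]
\item In a smooth family $W(\theta)$ is finite and constant on orbits, and
\begin{align}
W(\theta)=\inf\big\{\Var_{P_\theta}F:F\in C_c^\infty(\X,T_{m(\theta)}\X),\ D_\theta F=Dm(\theta)\big\}.\label{dual}
\end{align}
\item In a smooth family, suppose that $\theta_n\to\theta$, $\rho_n\to\infty$ and $\eta_n=|P_{\theta_n'}-P_{\theta_n}|_{\rho_n}\to0$. Then $\theta_n'\to\theta$, and $\theta'_n-\theta_n=O(\eta_n)$ in a chart.
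\item For $P\in\M$ the orbit $GP\cong G/G_P$ is a smooth family with $W=V(P)$. At $P$ the constraint in \eqref{dual} reads $P(\xi F)=\xi(m(P))$ for all $\xi\in\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By condition (3) the map $f\mapsto D_\theta f$ is onto $T_\theta^*\Theta$. Thus $J(\ell)=\inf\{\Var_{P_\theta}f:D_\theta f=\ell\}$ is a finite convex function on $T_\theta^*\Theta$. Since $I_\theta(v)=\sup_\ell\{2\ell(v)-J(\ell)\}$, convex duality gives $J(\ell)=\sup_v\{2\ell(v)-I_\theta(v)\}$. Applying this to each component of $Dm(\theta)$ proves \eqref{dual}. Now define
\begin{align*}
(gF)(x)=g_*F(g^{-1}x),
\end{align*}
where $g_*$ is the differential of $g$. If $F$ satisfies the constraint at $\theta$, then $gF$ satisfies it at $g\theta$ and has the same variance. Hence $W$ is constant on orbits.

(b) We have $P_{\theta_n'}f\to P_\theta f$ for all test functions, so $\theta_n'\to\theta$ by (1). By (2) and (3), finitely many of the maps $\theta\mapsto P_\theta f$ form a $C^2$ chart near $\theta$, which gives the rate.

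(c) If $g_iP\to gP$ weakly, tightness keeps the $g_i$ in a compact set, and every limit point lies in $gG_P$. This proves (1). Both $g\,m(P)$ and $\int f(gx)P(dx)$ are smooth in $g$, which proves (2). If $P(\xi f)=0$ for all test functions, then $P(f\circ\exp t\xi)$ has derivative zero at every $t$. So $\exp(t\xi)\in G_P$ for all $t$, which proves (3). The remaining claims restate the definitions.
\end{proof}

For each integer $r\geq1$ fix a continuous $\chi_r:\X\to[0,1]$ that equals one on $B_{r/2}$ and has compact support in $B_r$. There is a nondecreasing function $\Lambda(r)$, not depending on any distribution, with the following properties.
\begin{enumerate}[(i)]
\item If $\hat P$ is the empirical distribution of $l$ observations from any $P$, then
\[\Pr\big(|\hat P-P|_r>\Lambda(r)l^{-1/2}+t\big)\le e^{-lt^2/2}\quad\text{for }t>0.\]
\item If $F$ is supported in $B_r$, then $\|\xi F\|_k\le\Lambda(r)|\xi|\|F\|_{k+1}$ and $\|\xi\xi F\|_0\le\Lambda(r)|\xi|^2\|F\|_{k+1}$.
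\item For $y\in B_r$, the function $\chi_rd(\cdot,y)^2$ is uniformly within $1/r$ of some $f\in C_c^\infty(B_r)$ with $\|f\|_k\le\Lambda(r)$.
\end{enumerate}
For (i), the Sobolev embedding theorem shows that point masses are uniformly bounded in the dual of the Hilbert space $H_0^k(B_r)$. Computing the variance of their average gives $E|\hat P-P|_r\le\Lambda(r)l^{-1/2}$, and the bounded differences inequality \cite{mcd} gives the tail. Property (ii) holds because $B_r$ is relatively compact and $\g$ is finite-dimensional. Property (iii) holds because the functions $\chi_rd(\cdot,y)^2$ form a totally bounded set in the uniform norm.

Put $l=\lceil n^{0.9}\rceil$ and $\eps_n=n^{-0.4}$. Choose integers $r_n\to\infty$ so slowly that $r_n+\Lambda(2r_n)=O(\log n)$. The notation $\tilde O$ hides powers of $\log n$.

A \textit{pilot rule} assigns to each $n$, and to each empirical distribution $\hat P$ of $l$ points, a point $y\in B_{r_n}$ and a Borel function $F:\X\to T_y\X$ with $|F|\le2r_n$. We require the assignment to be Borel and to take countably many values. It need not be equivariant.

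Say that a sequence $(P_n,\hat P_n)$, indexed by an infinite set of integers, \textit{approaches} $P$ if $P_n=g_nP$ with $g_n$ tending to the identity, and $|\hat P_n-P_n|_{r_n}\le\eps_n$. The rule \textit{has bound $w$ at $P$} if along every such sequence its values $(y_n,F_n)$ at $\hat P_n$ satisfy
\begin{align}
\begin{gathered}
d(y_n,m(P_n))\to0,\qquad \limsup\Var_{P_n}F_n\le w,\\
P_nF_n-\log_{y_n}m(P_n)=o(n^{-1/2}).
\end{gathered}\label{valid}
\end{align}
It is \textit{idle at $P$} if along every such sequence $y_n\to m(P)$ and $F_n=0$ for large $n$.

\begin{lemma}\label{onestep}
For each pilot rule there are equivariant estimators $\delta_n$ with the following properties for every $P\in\M$. If the rule has bound $w<\infty$ at all points of $GP$, then $\limsup nR(P,\delta_n)\le w$. If it is idle at all points of $GP$, then $R(P,\delta_n)\to0$.
\end{lemma}
\begin{proof}
\textit{Construction.} We may assume that $n>l$. Let $x'=(x_1,\dots,x_l)$. For $i\le l$ consider the smallest closed ball about $x_i$ that contains more than half of the points of $x'$. Let $a=a(x')$ be the first $x_i$ for which the radius is minimal. This is equivariant, so Lemma \ref{frame} provides $\gamma=\gamma(x')$ and $s=\gamma^{-1}x'$ with $d(\gamma o,a)\le d(o,a)$.

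Apply the rule to the empirical distribution of $s$ to obtain $(y,F)$, and put
\begin{align*}
\bar F=\frac1{n-l}\sum_{i>l}F(\gamma^{-1}x_i),\qquad z=\exp_y\bar F.
\end{align*}
Let $z'$ be a point of $\Fix(s)$ nearest to $z$, chosen as a Borel function of $(s,z)$. Define $\delta_n(x)=\gamma z'$ if $G_{x'}=G_x$, and $\delta_n(x)=a$ otherwise.

Replacing $x$ by $gx$ leaves $s$ unchanged and replaces $\gamma$ by $g\gamma h$ for some $h\in G_s$. When $G_{x'}=G_x$, the element $h$ fixes every $\gamma^{-1}x_i$, so $z'$ is unchanged. Since also $hz'=z'$, the estimator is equivariant. Because $\gamma^{-1}a\in\Fix(s)$, we have $d(z',\gamma^{-1}a)\le2d(z,\gamma^{-1}a)$. Together with $d(z,o)\le3r_n$ this gives
\begin{align}
d(\delta_n,o)\le6r_n+3d(a,o).\label{crude}
\end{align}

\textit{Exceptional events.} Call a probability negligible if it is $O(n^{-j})$ for all $j$. If more than half of the points of $x'$ are within distance $t$ of $o$, then the ball defining $a$ has radius at most $2t$ and contains one of them. In that case $d(a,o)\le3t$. With $c=\int d(x,o)^2P(dx)$ and $t_0=4\sqrt c+1$, it follows that
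\begin{align*}
\Pr(d(a,o)>3t)\le2^l(c/t^2)^{l/2}\le\big(t_0/(2t)\big)^l\quad\text{for }t\ge t_0.
\end{align*}
Hence $Ed(a,o)^4$ is bounded for large $n$. By \eqref{crude} and the Cauchy--Schwarz inequality, events of negligible probability contribute $o(1/n)$ to the risk.

Let $N\subset G_P$ be the group of elements fixing the support of $P$ pointwise. An infinite sample is almost surely dense in the support, so the groups $G_{(X_1,\dots,X_j)}$ decrease to $N$. A decreasing sequence of compact Lie groups is eventually constant. Thus for some $j_0$ we have $G_{(X_1,\dots,X_{j_0})}=N$ with probability at least $1/2$. Splitting $X'$ into blocks gives $\Pr(G_{X'}\ne N)\le2^{-\lfloor l/j_0\rfloor}$.

Let $\hat P'$ be the empirical distribution of $X'$. By these bounds and (i), the event
\begin{align*}
A_n=\big\{d(a,o)\le3t_0,\ G_{X'}=N,\ |\hat P'-P|_{2r_n}\le\eps_n\big\}
\end{align*}
fails with negligible probability. It depends only on $X'$, and on it $G_X=G_{X'}$ almost surely.

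\textit{Main term.} On $A_n$ we have $d(\gamma o,o)\le6t_0$. Put $P_n=\gamma^{-1}P$. Any sequence of outcomes in the events $A_n$ has a subsequence along which $\gamma$ converges, and then $(P_n,\gamma^{-1}\hat P')$ approaches a point of $GP$. If the rule has bound $w$ on $GP$, it follows that \eqref{valid} holds uniformly on $A_n$.

Given $X'$, the points $\gamma^{-1}X_i$ with $i>l$ are independent with law $P_n$. Writing $b=m(P_n)$, we get, uniformly on $A_n$,
\begin{align*}
nE\big(|\bar F-\log_yb|^2\,\big|\,X'\big)\le w+o(1).
\end{align*}
By Hoeffding's inequality, $|\bar F-P_nF|\le n^{-1/4}$ except with negligible probability. On what remains of $A_n$, both $\bar F$ and $\log_yb$ tend uniformly to zero and $y$ stays in a compact set. Therefore $d(z,b)\le(1+o(1))|\bar F-\log_yb|$.

It remains to show that $d(\delta_n,m(P))=d(z',b)$ is at most $d(z,b)$. The group $G_s=\gamma^{-1}N\gamma$ preserves $P_n$, so $b\in\Fix(s)$ and $d(z',b)\le2d(z,b)$. Thus $b,z,z'$ lie in a small convex ball, and we may assume that they are distinct. The geodesic extending the short segment from $z'$ to $b$ lies in $\Fix(s)$. As $z'$ is a nearest point, this geodesic is orthogonal to the segment from $z'$ to $z$. Along the latter segment $d(\cdot,b)^2$ is convex and has derivative zero at $z'$. Hence $d(z',b)\le d(z,b)$, which proves the first claim.

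In the idle case $z=y$ and $d(y,b)\to0$ uniformly on $A_n$, so the second claim follows in the same way.
\end{proof}

\begin{lemma}\label{pilot}
Every smooth family has a pilot rule with bound $W(\theta)$ at each $P_\theta$.
\end{lemma}
\begin{proof}
Fix a complete Riemannian metric on $\Theta$ and a dense sequence in $\Theta$. Call a term $\hat\theta$ of this sequence a \textit{candidate} if $m(\hat\theta)\in B_{r_n}$ and $|P_{\hat\theta}-\hat P|_{r_n}<2\eps_n$. Take the first candidate and put $y=m(\hat\theta)$.

Call $F\in C_c^\infty(B_{r_n},T_y\X)$ \textit{feasible} if $\|F\|_k\le r_n$, if $D_{\hat\theta}F=Dm(\hat\theta)$, and if the Hessian of $\theta\mapsto P_\theta F$ has norm at most $r_n$ on the unit ball about $\hat\theta$. For each $(n,\hat\theta)$ fix a feasible $F$ whose variance under $P_{\hat\theta}$ is within $1/n$ of the infimum. The rule returns $(y,F-P_{\hat\theta}F)$. It returns $(o,0)$ if there is no candidate or no feasible function.

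Let $(P_{\theta_n},\hat P_n)$ approach $P_\theta$. Candidates exist for large $n$ by density. By Lemma \ref{smooth}(b), the chosen $\hat\theta_n$ tends to $\theta$ and is within $O(\eps_n)$ of $\theta_n$.

Let $F^0$ satisfy the constraint in \eqref{dual}, and let $f$ be a vector of test functions whose expectations form a chart near $\theta$. Let $T_n$ be parallel transport from $m(\theta)$ to $y_n$. The linear maps
\begin{align*}
C_n=\big(Dm(\hat\theta_n)-T_nD_{\hat\theta_n}F^0\big)(D_{\hat\theta_n}f)^{-1}
\end{align*}
tend to zero. So $T_nF^0+C_nf$ is feasible for large $n$, and its variance under $P_{\hat\theta_n}$ tends to $\Var_{P_\theta}F^0$. The chosen functions $F_n$ therefore satisfy $\limsup\Var_{P_{\hat\theta_n}}F_n\le W(\theta)$. Replacing $P_{\hat\theta_n}$ by $P_{\theta_n}$ changes this variance by $O(r_n^2\eps_n)$.

Finally write $\theta_n=\exp_{\hat\theta_n}v_n$ with $v_n=O(\eps_n)$. Taylor's theorem gives
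\begin{align*}
P_{\theta_n}F_n-P_{\hat\theta_n}F_n=Dm(\hat\theta_n)v_n+\tilde O(\eps_n^2)=\log_{y_n}m(\theta_n)+\tilde O(\eps_n^2).
\end{align*}
Since $\eps_n^2=n^{-0.8}$, this proves \eqref{valid}.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{risk}]
Lemmas \ref{smooth}--\ref{pilot}, applied to the orbit $GP$, give $\limsup nR_n(P)\le V(P)<\infty$.

The directions with $I_P(\xi)<\infty$ are those for which $|P(\xi f)|$ is bounded by a multiple of $(\Var_Pf)^{1/2}$. They form a subspace of $\g$. For such $\xi$ the Riesz theorem gives a unique $s_\xi$ in the $L^2(P)$ closure of the centered test functions with
\begin{align*}
P(\xi f)=P(fs_\xi),\qquad Ps_\xi^2=I_P(\xi).
\end{align*}
The map $\xi\mapsto s_\xi$ is linear. If $s_\xi=0$ then $\exp(t\xi)\in G_P$ for all $t$, so $\xi(m)=0$. Hence there are $\psi_j=s_{\xi_j}$ with $P(\psi_js_\xi)=\langle\xi(m),e_j\rangle$ for all such $\xi$. The $j$th supremum in the definition of $V(P)$ is then $P\psi_j^2=\langle\xi_j(m),e_j\rangle$. Put $\psi=\sum_j\psi_je_j$.

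Fix $j$, and let $g_t=\exp(t\xi_j)$ and $S_j(x)=\sum_i\psi_j(x_i)$. If $f(x)=\prod_if_i(x_i)$ is a product of test functions, the product rule gives $\frac d{dt}P^n(f\circ g_t)=P^n((f\circ g_t)S_j)$. Thus
\begin{align*}
P^n(f\circ g_t)-P^nf=\int_0^tP^n\big((f\circ g_u)S_j\big)\,du.
\end{align*}
Both sides are integrals of $f$ against finite signed measures. Products of test functions determine such measures, so the identity holds for all bounded Borel $f$.

Let $\phi=\chi\log_m$, where $0\le\chi\le1$ is a test function that equals one near $m$ and is supported in a normal ball. Let $\phi_j=\langle\phi,e_j\rangle$ and take $f=\phi_j\circ\delta_n$ with $\delta_n$ equivariant. Then $f\circ g_u=\phi_j\circ g_u\circ\delta_n$. Dividing by $t$ and letting $t\to0$ yields $E[(\xi_j\phi_j)(\delta_n)]=E[\phi_j(\delta_n)S_j]$.

Along any subsequence on which $R(P,\delta_n)\to0$, the left side tends to $\langle\xi_j(m),e_j\rangle$. With $\bar\psi=n^{-1}\sum_i\psi(X_i)$, expanding the square gives
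\begin{align*}
nE|\phi(\delta_n)-\bar\psi|^2=nE|\phi(\delta_n)|^2-V(P)+o(1).
\end{align*}
Also $|\log_m-\phi|^2\le d(\cdot,m)^2-|\phi|^2$, because $(1-\chi)^2\le1-\chi^2$. Therefore
\begin{align*}
nE|\phi(\delta_n)-\bar\psi|^2+nE|\log_m\delta_n-\phi(\delta_n)|^2\le nR(P,\delta_n)-V(P)+o(1).
\end{align*}
This proves both $\liminf nR_n(P)\ge V(P)$ and \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}(a)]
By Lemma \ref{onestep} and Theorem \ref{risk}, it suffices to find one pilot rule that has bound $V(P)$ at every pinned $P$ and is idle at every other $P\in\M$.

\textit{The rule.} Put $\hat\Phi(y)=\int\chi_{r_n}(x)d(x,y)^2\hat P(dx)$. Let $\hat y$ be the first term of a fixed dense sequence in $B_{r_n}$ with $\hat\Phi(\hat y)<\inf_{B_{r_n}}\hat\Phi+1/n$. Fix a sequence of pinned distributions $Q$ such that the pairs $(Q,m(Q))$ are dense among all such pairs, with the weak topology on the first factor. Call a term $Q$ a candidate if
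\begin{align*}
m(Q)\in B_{r_n},\qquad|Q-\hat P|_{r_n}<2\eps_n,\qquad d(m(Q),\hat y)<\min\{1,\inj(\hat y)/2\},
\end{align*}
where $\inj$ is the injectivity radius. Take the first candidate and put $y=m(Q)$. Call $F\in C_c^\infty(B_{r_n},T_y\X)$ feasible if
\begin{align*}
\|F\|_{k+1}\le r_n,\qquad hF=F\quad(h\in G_Q),\qquad|Q(\xi F)-\xi(y)|\le n^{-1/4}|\xi|\quad(\xi\in\g).
\end{align*}
The rule returns $(y,F)$, where $F$ is a feasible function, fixed for each $(n,Q)$, with $Q|F|^2$ within $1/n$ of the infimum. It returns $(\hat y,0)$ if there is no candidate or no feasible function.

Let $P\in\M$, and let $(P_n,\hat P_n)$ approach $P$, with $P_n=g_nP$.

\textit{Step 1: $\hat y_n\to m(P)$.} Define $\Phi_n$ as $\hat\Phi$ with $P_n$ in place of $\hat P_n$. By (iii), $\hat\Phi-\Phi_n\to0$ uniformly on $B_{r_n}$. If $z_n\to z$, then $\Phi_n(z_n)\to\int d(x,z)^2P(dx)$ by dominated convergence. If $d(z_n,o)\to\infty$, then $\Phi_n(z_n)\to\infty$ by Fatou's lemma. The claim follows from the uniqueness of $m(P)$.

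\textit{Step 2: transferring the symmetries.} Suppose that candidates exist along a subsequence. Let $Q_n$ be the chosen ones and put $H_n=G_{Q_n}$. Then $|Q_n-P_n|_{r_n}\le3\eps_n$, so $Q_n\to P$ weakly. Some fixed ball $B$ has $Q_n(B)>1/2$ for large $n$, and so $hB$ meets $B$ for all $h\in H_n$. Hence these groups lie in one compact subset of $G$. For large $n$ and all $h\in H_n$,
\begin{align*}
|hP_n-P_n|_{r_n/2}\le|h(P_n-Q_n)|_{r_n/2}+|Q_n-P_n|_{r_n/2}\le6\eps_n.
\end{align*}

Give $GP\cong G/G_P$ a $G$-invariant Riemannian metric, which is possible because $G_P$ is compact. By Lemma \ref{smooth}(b),(c), the set $H_nP_n$ lies within distance $O(\eps_n)$ of $P_n$ in this manifold. The image on $H_nP_n$ of the Haar probability measure of $H_n$ therefore has a unique Fr\'echet mean $P_n'$ in the component of $GP$ that contains it. This point is fixed by $H_n$ and is within $O(\eps_n)$ of $P_n$. (The use of a center of mass to produce a fixed point is classical; see \cite{gk}.) The maps $\xi\mapsto\exp(\xi)P'$ are submersions at zero, uniformly for $P'\in GP$ near $P$. So we can write
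\begin{align}
P_n'=\exp(\xi_n)P_n,\qquad\xi_n=O(\eps_n),\qquad H_n\subset G_{P_n'}.\label{displace}
\end{align}

The group $H_n$ fixes both $y_n=m(Q_n)$ and $m(P_n')$. Now $m(P_n')$ and $\hat y_n$ tend to $m(P)$, and the injectivity radius is continuous. So for large $n$ the third condition on candidates implies that $y_n$ and $m(P_n')$ are joined by a unique minimizing geodesic. Its velocity at $y_n$ is fixed by $H_n$, and it vanishes because $Q_n$ is pinned. Thus
\begin{align*}
y_n=m(P_n').
\end{align*}
In particular $P_n'$ is pinned, and hence so is $P$.

It follows that the rule is idle at every $P$ that is not pinned. Assume from now on that $P$ is pinned. Then so is $P_n$, and candidates exist for all large $n$ by density and Step 1.

\textit{Step 3: the variance.} Let $\eta>0$. By Lemma \ref{smooth} there is a test function $F^0$ with $P(\xi F^0)=\xi(m(P))$ for all $\xi$ and $\Var_PF^0\le V(P)+\eta$. Averaging $hF^0$ over $h\in G_P$ preserves the constraint and does not increase the variance. So we may assume that $hF^0=F^0$ for $h\in G_P$. Then $PF^0$ is fixed by $G_P$ and is zero.

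Put $F_n^0=\exp(\xi_n)g_nF^0$. This function takes values in $T_{y_n}\X$, is fixed by $H_n$, and satisfies
\begin{align*}
P_n'(\xi F^0_n)=\xi(y_n),\qquad P_n'|F_n^0|^2\le V(P)+\eta.
\end{align*}
Its support and derivatives are bounded uniformly in $n$. By \eqref{displace}, replacing $P_n'$ by $Q_n$ changes the two left sides by $O(\eps_n|\xi|)$ and $O(\eps_n)$. Hence $F_n^0$ is feasible for large $n$. The chosen function $F_n$ therefore satisfies
\begin{align*}
\Var_{P_n}F_n\le P_n|F_n|^2=Q_n|F_n|^2+\tilde O(\eps_n)\le V(P)+\eta+o(1).
\end{align*}

\textit{Step 4: the bias.} Both $P_n'$ and $F_n$ are invariant under $H_n$. So the vector $P_n'F_n\in T_{y_n}\X$ is fixed by $H_n$ and is zero. Using Taylor's theorem, (ii) and feasibility,
\begin{align*}
0=P_n(F_n\circ\exp\xi_n)&=P_nF_n+P_n(\xi_nF_n)+\tilde O(\eps_n^2)\\
&=P_nF_n+Q_n(\xi_nF_n)+\tilde O(\eps_n^2)\\
&=P_nF_n+\xi_n(y_n)+O(n^{-1/4}\eps_n).
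\end{align*}
On the other hand $m(P_n)=\exp(-\xi_n)y_n$, so $\log_{y_n}m(P_n)=-\xi_n(y_n)+O(\eps_n^2)$. Hence $P_nF_n-\log_{y_n}m(P_n)=O(n^{-0.65})$. This proves \eqref{valid} with $w=V(P)$.
\end{proof}

The converse statements use a pointwise consequence of the local asymptotic minimax theorem.

\begin{lemma}\label{baire}
Let $\{P_\theta:\theta\in U\}\subset\M$ be differentiable in quadratic mean on a nonempty open set $U\subset\mathbb R^p$, with nonsingular Fisher information $I_\theta$. Suppose that $m(\theta)$ is differentiable and $\tr(Dm\,I_\theta^{-1}Dm^\intercal)>c$ on $U$. Then every sequence of estimators has $\limsup nR(P_\theta,\delta_n)\ge c$ for some $\theta\in U$.
\end{lemma}
\begin{proof}
The family is continuous in total variation, so risks are lower semicontinuous in $\theta$. If the claim fails, the relatively closed sets
\[\{\theta:nR(P_\theta,\delta_n)\le c\text{ for all }n\ge n_0\},\qquad n_0\geq1,\]
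cover $U$. By Baire's theorem one of them has an interior point $\theta$.

For any $\eta>0$ there is a $(1+\eta)$-Lipschitz map $\phi:\X\to T_{m(\theta)}\X$ that equals $\log_{m(\theta)}$ near $m(\theta)$. To construct it, take a small $r$ and compose the logarithm with the radial map that sends length $t$ to $\min\{t,(2r-t)_+\}$. The local asymptotic minimax theorem \cite[Theorem 8.11]{vdv}, applied to the estimators $\phi(\delta_n)$ of $\phi\circ m$, states that
\begin{align*}
\sup_{A\text{ finite}}\liminf_n\max_{h\in A}\;nE_{\theta+h/\sqrt n}\big|\phi(\delta_n)-\phi(m(\theta+h/\sqrt n))\big|^2\ge\tr(Dm\,I_\theta^{-1}Dm^\intercal).
\end{align*}
The left side is at most $(1+\eta)^2c$, which is a contradiction for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}(b)]
If all fixed points of $H$ are isolated, every member of $\M_H$ is pinned and part (a) applies. Otherwise $H$ fixes two distinct points $a,b$ in a ball that is small in the sense of Section \ref{secprelim}. Let $U_{a,\eta}$ and $U_{b,\eta}$ have smooth radial densities supported in disjoint balls of radius $\eta$ about $a$ and $b$. For $\eta=0$ let them be point masses. For $t\in[1/3,2/3]$ put
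\begin{align*}
P_{t,\eta}=(1-t)U_{a,\eta}+tU_{b,\eta}\in\M_H.
\end{align*}

The mean $m(P_{t,\eta})$ is smooth in $t$ by the implicit function theorem. As $\eta\to0$ it tends to the point a fraction $t$ of the way from $a$ to $b$. So for every small $\eta$ its speed exceeds $d(a,b)/2$ on some open interval. The Fisher information for $t$ is $1/(t(1-t))\le9/2$. Lemma \ref{baire} then shows that any sequence of estimators has $\limsup nR(P_{t,\eta},\delta_n)\ge d(a,b)^2/18$ for some $t$.

By Theorem \ref{risk} it now suffices to show that $V(P_{t,\eta})\to0$ uniformly in $t$. Let $\mathfrak h=\{\xi\in\g:\xi(a)=0,\ \xi(b)=0\}$. The flows of these fields preserve $P_{t,\eta}$. Adding one of them to $\xi$ therefore changes neither its information nor its value at the mean, and the suprema defining $V$ can be restricted to a complement $\mathfrak h'$ of $\mathfrak h$. If $\mathfrak h'=0$ then $V=0$.

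For nonzero $\xi\in\mathfrak h'$ there is a test function with $f(a)=f(b)=0$ and $P_{t,0}(\xi f)\ne0$, so $I_{P_{t,0}}(\xi)=\infty$. As a supremum of continuous functions, $I_{P_{t,\eta}}(\xi)$ is jointly lower semicontinuous in $(t,\eta,\xi)$. By compactness, its infimum $K_\eta$ over $t$ and unit vectors $\xi\in\mathfrak h'$ tends to infinity as $\eta\to0$. Since information is homogeneous of degree two in $\xi$, we obtain $V(P_{t,\eta})=O(1/K_\eta)$ uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{param}]
Part (a) follows from Lemmas \ref{smooth}--\ref{pilot}. If the family is orthogonal, these estimators form an asymptotic MRE by \eqref{gap} and Theorem \ref{risk}.

Conversely, suppose that some sequence has $\limsup nR(P_\theta,\delta_n)\le V(P_\theta)$ for all $\theta$. The dimension of $G\theta$ is lower semicontinuous, so it is locally constant on an open dense set $\Theta'$. On $\Theta'$ both $V$ and $W$ are continuous. If they differed at a point of $\Theta'$, then $V<c<W$ on some open set for some $c$, contrary to Lemma \ref{baire}. By \eqref{gap}, $Dm(\theta)$ vanishes on $N_\theta$ for $\theta\in\Theta'$. Equivalently, for every smooth real $\phi$ on $\X$, the Fisher gradient $Y$ of $\phi\circ m$ is tangent to the orbits on $\Theta'$. The vector field $Y$ is continuous on all of $\Theta$.

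It remains to treat $\theta\notin\Theta'$. The action on $\Theta$ is proper, because $m:\Theta\to\X$ is continuous and equivariant. So orbits are closed embedded submanifolds, and $\Theta$ has a smooth invariant Riemannian metric \cite{palais}. Let $\rho$ be the squared distance to $G\theta$ in this metric. It is invariant and is smooth near $\theta$. Hence $Y\rho=0$ near $\theta$, first on $\Theta'$ and then everywhere by continuity.

Let $v$ be normal to $G\theta$ at $\theta$ in this metric, and put $\alpha(t)=\exp_\theta(tv)$. For small $t>0$ the gradient of $\rho$ at $\alpha(t)$ is $2t\alpha'(t)$. Thus $\langle Y(\alpha(t)),\alpha'(t)\rangle=0$, and letting $t\to0$ gives $\langle Y(\theta),v\rangle=0$. So $Y(\theta)$ is tangent to $G\theta$, and the family is orthogonal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{adaptive}]
By Theorem \ref{param}(b) there is a $\theta_0$ with $\limsup nR(P_{\theta_0},\delta_n)>V(P_{\theta_0})$. Combine two rules from Lemma \ref{pilot}, in the manner of Hodges' estimator: use the rule for the orbit $G\theta_0$ when it has a candidate, and the rule for $\Theta$ otherwise. On $G\theta_0$ the combined rule has bound $V(P_{\theta_0})$. Along a sequence approaching any other $P_\theta$, the first rule eventually has no candidate, by Lemma \ref{smooth}(b) and because $G\theta_0$ is closed. There the combined rule has bound $W(\theta)$. Lemma \ref{onestep} and Theorem \ref{risk} give equivariant estimators $\delta_n'$ that are consistent at every $\theta$ and satisfy $nR(P_{\theta_0},\delta_n')\to V(P_{\theta_0})$.

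Since $G$ is transitive on $\X$, the set $\{\theta\in G\hat\theta_n(x):m(\theta)=\delta_n'(x)\}$ is nonempty and compact. Let $\tilde\theta_n(x)$ be a point of it nearest to $\hat\theta_n(x)$, for an invariant Riemannian distance truncated at one. For $n>k$ the isotropy group of the sample is almost surely trivial. We can therefore make a Borel choice at $\sigma(x)$ and extend it equivariantly.

Under $P_\theta$, both $m(\hat\theta_n)$ and $\delta_n'$ tend to $m(\theta)$ in probability. So there are elements of $G$ that carry the first to the second and tend to the identity in probability. Hence $\tilde\theta_n$ is consistent. It has the same orbit as $\hat\theta_n$, and $m(\tilde\theta_n)=\delta_n'$.
\end{proof}

\end{document}
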